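\documentclass[letterpaper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{conjN}{Conjecture $\mathrm{N}_n$}
\newtheorem*{conjH}{Conjecture $\mathrm{H}_n$}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{cl}{Claim}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[$F$-nilpotence and the Hodge filtration]{A short proof of the Srinivas--Takagi theorem on $F$-nilpotence and the Hodge filtration}
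\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$F$-nilpotent singularities, Hodge filtration, Cartier operator, point counting}
\subjclass[2020]{13A35, 14B05, 14C30, 14G15}

\begin{document}

\begin{abstract}
Srinivas and Takagi characterized the normal isolated complex singularities of $F$-nilpotent type by the Hodge filtration on local cohomology, unconditionally in dimension three and subject to an arithmetic conjecture in general.
We give a shorter proof of their theorem.
Its local part comes down to the fact that a top form on a resolution is a K\"ahler form up to an exact form.
Its arithmetic part comes down to the Picard variety of the exceptional divisor and a count of points.
\end{abstract}

\maketitle

\section*{Introduction}
Several classes of complex singularities can be recognized from the action of Frobenius on their reductions modulo $p$.
The basic example is the theorem of Smith \cite{Sm}, Hara \cite{Ha} and Mehta--Srinivas \cite{MS}, which matches rational singularities with $F$-rational rings.
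This paper concerns the larger class of $F$-nilpotent rings, which was introduced under another name by Blickle and Bondu \cite{BB}.

An $n$-dimensional local ring $(R,\m)$ of characteristic $p$ is \textit{$F$-nilpotent} if a power of Frobenius kills $H^i_\m(R)$ for $i<n$ and also kills the tight closure of zero in $H^n_\m(R)$.
A complex singularity is of \textit{$F$-nilpotent type} if its reductions are $F$-nilpotent at all closed points of a dense open subset of the base of a model.
Srinivas and Takagi \cite{ST} proposed a description of this property in terms of Steenbrink's mixed Hodge structure on local cohomology \cite{St}.

\begin{conjH}
For a normal isolated complex singularity $(x\in X)$ of dimension $n$, being of $F$-nilpotent type is equivalent to the vanishing of $\Gr^0_F H^i_{\{x\}}(X_{\rm an},\C)$ for every $i$.
\end{conjH}

They related it to the following variant of the weak ordinarity conjecture of \cite{MuS}.

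\begin{conjN}
Let $V_A$ be a model, over a finitely generated $\Z$-algebra $A$, of a projective simple normal crossing variety $V$ of dimension $n$ over an algebraically closed field of characteristic zero.
Then for a dense set of closed points $\mu\in\Spec A$, Frobenius is non-nilpotent on $H^i(V_\mu,\sO_{V_\mu})$ for every $i$ with $H^i(V,\sO_V)\neq0$.
\end{conjN}

Our purpose is to give a simpler proof of their main result \cite[Theorem 3.8]{ST}.\footnote{Our references to \cite{ST} are to the arXiv version.}

\begin{mainthm}[\textup{=Theorem \ref{main}}]
Conjecture $\mathrm{H}_n$ follows from Conjecture $\mathrm{N}_{n-1}$.
For $n\le3$ it holds unconditionally.
\end{mainthm}

As in \cite{ST}, both sides of Conjecture $\mathrm{H}_n$ are compared with the groups $H^i(E,\sO_E)$, where $E$ is the exceptional divisor of a log resolution.
On the Hodge side this is a quick consequence of duality.
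The work lies in a local step and an arithmetic step, and we simplify both.

The local step says that for large $p$, the reduction of $(x\in X)$ is $F$-nilpotent exactly when Frobenius is nilpotent on the higher cohomology of the reduction of $\sO_E$.
In \cite{ST}, one proves a base change theorem for test modules, passes to a complete local ring with algebraically closed residue field, restates $F$-nilpotence in terms of fixed points, and computes the \'etale cohomology of the punctured spectrum.
We need none of this, and stay with coherent cohomology over the given finite field.
The one delicate point is the tight closure in top degree.
We handle it with two observations: K\"ahler $n$-forms are orthogonal to the tight closure, and every $n$-form on the resolution differs from a K\"ahler form by an exact form, which the Cartier operator kills.
This also supplies an argument that is missing from one implication in \cite{ST} (see Remark \ref{small p}).

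The arithmetic step is needed for $n=3$.
In \cite{ST}, Conjecture $\mathrm{N}_2$ is proved by treating the terms of a Mayer--Vietoris spectral sequence one at a time, using results of Serre and Joshi--Rajan on abelian varieties, crystalline cohomology and the Katz--Messing theorem.
We do not reprove $\mathrm{N}_2$.
As is remarked in \cite{ST}, the theorem only requires that nilpotence in all positive degrees force vanishing in all positive degrees, and this has a much shorter proof.
The Picard variety gives $H^1(E,\sO_E)=0$, and the congruence $\#E(\F_p)\equiv1 \bmod p$ gives $\chi(\sO_E)=1$, so $H^2(E,\sO_E)$ never has to be examined.
Like \cite{ST}, we rely on the Weil conjectures, Chebotarev's theorem and the Hodge--Tate decomposition.

Several of our ideas come from earlier work.
The use of the Cartier operator with twisted logarithmic de Rham complexes is due to Hara \cite{Ha} and Mehta--Srinivas \cite{MS}, who determine the tight closure exactly by means of vanishing theorems of Akizuki--Nakano type.
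We need it only up to nilpotents, and so use neither their theorem nor those vanishing theorems.
Lemma \ref{kahler} is a form of the principle that Jacobian elements are test elements \cite{HH2}.
Playing the divisibility of a trace against the Weil bound goes back to Serre and to Ogus \cite{Og}, and we phrase it through a character with finitely many values, as in Sawin \cite{Sa}.
Concluding by Hodge--Tate theory is the idea of \cite[Lemma 3.2]{ST}, where it is credited to Bhatt; for the passage from point counts to Hodge numbers, see also Katz \cite{Ka}.
Recently, Dirks and Witaszek \cite{DW} used the Du Bois complex to extend the characterization to non-isolated singularities.
They assume the weak ordinarity conjecture in place of $\mathrm{N}_{n-1}$, and do not treat the unconditional three-dimensional case.

\section{Preliminaries}
In this section, we fix notation and state the standard results that we use.
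Conjecture $\mathrm{H}_1$ is trivial, since a normal curve is smooth, so we assume throughout that $n\ge2$.

\subsection{Tight closure and the Cartier operator}\label{duality}
Let $\kappa$ be a finite field of characteristic $p$.
Let $(R,\m)$ be the local ring of an $n$-dimensional normal $\kappa$-variety at a $\kappa$-rational point, and suppose that $U=\Spec R\setminus\{\m\}$ is regular.
We write $F$ for the action of Frobenius on cohomology.
The \textit{tight closure of zero} is the $F$-stable submodule
\[
0^*=\{z\in H^n_\m(R)\mid \text{there is $0\ne c\in R$ with $cF^e(z)=0$ for all $e\gg0$}\}.
\]
Because $U$ is regular, $0^*$ is killed by a power of $\m$, by the existence of test elements (see \cite[\S3]{HH1}, \cite{ScT}).

Let $\omega_R$ be the module of rational $n$-forms that are regular on $U$.
The \textit{Cartier operator} $C$ is an additive operator on rational $n$-forms that preserves $\omega_R$ and satisfies
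\begin{equation}\label{cartier}
\begin{gathered}
C(g^p\eta)=gC(\eta),\qquad C(d\theta)=0,\\
C\bigl((f_1\cdots f_n)^{p-1}df_1\wedge\dots\wedge df_n\bigr)=df_1\wedge\dots\wedge df_n
\end{gathered}
\end{equation}
for rational functions $g,f_i$ and rational $(n-1)$-forms $\theta$.
It is the trace map of Frobenius \cite[\S1.3]{BK}.
Local duality identifies the $R$-module $H^n_\m(R)$ with the module of $\m$-adically continuous $\kappa$-linear functionals on $\omega_R$, and the resulting pairing satisfies
\begin{equation}\label{adjoint}
\langle F(z),\eta\rangle=\langle z,C(\eta)\rangle^p.
\end{equation}
Let $\tau\subseteq\omega_R$ be the submodule orthogonal to $0^*$.
The two properties of $0^*$ noted above give
\begin{equation}\label{tau}
C(\tau)\subseteq\tau,\qquad \m^k\omega_R\subseteq\tau\quad\text{for }k\gg0.
\end{equation}

Let $Y\to\Spec R$ be a projective resolution that is an isomorphism over $U$, with reduced closed fiber $E$.
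Then $H^i_E(Y,\sO_Y)$ is the Matlis dual of $H^{n-i}(Y,\omega_Y)$, and the natural map $H^n_\m(R)\to H^n_E(Y,\sO_Y)$ is dual to the inclusion $H^0(Y,\omega_Y)\subseteq\omega_R$ (see \cite[p.~188]{Li}, \cite[\S4]{LT}).
We call an element of $H^0(Y,\omega_Y)$ a \textit{K\"ahler form} if it comes from $\Omega^n_{R/\kappa}$, and we use the same term for a resolution of an affine variety over any field.

\subsection{Reduction to positive characteristic}\label{models}
A \textit{model} of a complex variety $X$ is a scheme $X_A$ of finite type over a finitely generated subring $A\subseteq\C$, together with an isomorphism $X_A\otimes_A\C\cong X$.
Models of points, morphisms and sheaves are defined in the same way.
A subscript $\mu$ denotes the fiber over a closed point $\mu\in\Spec A$, whose residue field is finite.

We use the following consequence of generic freeness (see \cite[Chapter 2]{HH2}, \cite{MuS}).
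Let $\mathcal{G}$ be a coherent sheaf on a scheme $Y_A$ that is projective over an affine $A$-scheme of finite type.
After inverting a nonzero element of $A$, the $A$-modules $H^j(Y_A,\mathcal{G})$ are free and their formation commutes with every base change.

\subsection{Mixed Hodge structures}
The following facts can be found in \cite[\S1]{St} and \cite{PS}; for \eqref{dualMHS} see also \cite{Fj}.
If $V$ is a complex projective simple normal crossing variety, then
\begin{equation}\label{sncHodge}
\Gr^0_FH^i(V_{\rm an},\C)\cong H^i(V,\sO_V),\qquad \Gr^a_FH^i(V_{\rm an},\C)=0\quad\text{for }a>\dim V.
\end{equation}
Let $Y\to X$ be a log resolution of an $n$-dimensional isolated singularity $(x\in X)$ that is an isomorphism away from $x$, and let $E$ be the reduced fiber over $x$.
For $i\ge1$ there is an exact sequence of mixed Hodge structures
\begin{equation}\label{seqMHS}
H^i_E(Y_{\rm an},\C)\to H^i(E_{\rm an},\C)\to H^{i+1}_{\{x\}}(X_{\rm an},\C)\to H^{i+1}_E(Y_{\rm an},\C),
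\end{equation}
and for all $i$ there is an isomorphism of mixed Hodge structures
\begin{equation}\label{dualMHS}
H^i_E(Y_{\rm an},\C)\cong H^{2n-i}(E_{\rm an},\C)^\vee(-n).
\end{equation}

\subsection{Point counts and Galois representations}\label{galois}
A bar denotes base change to an algebraic closure of the ground field.
Cohomology with coefficients in $\Q_\ell$ or $\Z/p\Z$ is \'etale cohomology, and Frobenius elements of Galois groups are geometric.

For a projective scheme $V$ over $\F_p$, the trace formula of \cite{Fu} reads
\begin{equation}\label{fulton}
\#V(\F_p)\equiv\sum_i(-1)^i\tr\bigl(F\mid H^i(V,\sO_V)\bigr)\mod p.
\end{equation}
For a smooth projective $W$ over $\F_p$ and $\ell\neq p$, let $b_j$ be the dimension of $H^j(\overline W,\Q_\ell)$ and $t_j$ the trace of Frobenius on it.
By the Weil conjectures \cite{De},
\begin{equation}\label{weil}
\#W(\F_p)=\sum_j(-1)^jt_j,\qquad t_j\in\Z,\qquad |t_j|\le b_j\,p^{j/2}.
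\end{equation}

Let $K$ be a number field with absolute Galois group $G_K$.
By Chebotarev's theorem, the Frobenius elements at the primes of degree one are dense in $G_K$, even if finitely many primes are discarded.
Fix a decomposition group at a place above $\ell$.
For $W$ smooth and projective over $K$, Faltings \cite{Fa} gives an isomorphism
\[
H^j(\overline W,\Q_\ell)\otimes_{\Q_\ell}\C_\ell\cong\bigoplus_aH^{j-a}(W,\Omega^a_W)\otimes_K\C_\ell(-a)
\]
of semilinear representations of this group, and $\C_\ell(-a)\not\cong\C_\ell$ for $a\ne0$ by \cite{Ta}.
For an $\ell$-adic representation $M$ of $G_K$, let $h(M)$ be the multiplicity of $\C_\ell$ as a Jordan--H\"older factor of $M\otimes\C_\ell$.
Then $h$ is additive in exact sequences, and
\begin{equation}\label{HT}
h\bigl(H^j(\overline W,\Q_\ell)\bigr)=\dim_KH^j(W,\sO_W),\qquad h(\Q_\ell)=1,\qquad h(\Q_\ell(-1))=0.
\end{equation}

\section{$F$-nilpotence}
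In this section, we read off $F$-nilpotence from the exceptional divisor in a fixed characteristic.
Let $R$, $Y$ and $E$ be as in \S\ref{duality}, and assume that $E$ is a simple normal crossing divisor.

\begin{lem}\label{kahler}
Every K\"ahler form lies in $\tau$.
\end{lem}
\begin{proof}
Since $R=\kappa\oplus\m$, it suffices to treat $\eta=df_1\wedge\dots\wedge df_n$ with $f_i\in\m$.
By \eqref{cartier}, we have $\eta=C^e\bigl((f_1\cdots f_n)^{p^e-1}\eta\bigr)$ for every $e$.
For large $e$, the right-hand side lies in $\tau$ by \eqref{tau}.
\end{proof}

The next lemma is well known (cf.~\cite[\S2]{EV}, \cite[\S3]{Ha}).

\begin{lem}\label{twist}
If $G$ is a divisor with $E\le G\le pE$, then the inclusion of complexes
\[
\Omega_Y^\bullet(\log E)(-G)\subseteq\Omega_Y^\bullet(\log E)(-E)
\]
is a quasi-isomorphism.
\end{lem}
\begin{proof}
Pass from $E$ to $G$ by adding one component at a time.
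It then suffices to show that
\[
\Omega_Y^\bullet(\log E)(-D)\big/\Omega_Y^\bullet(\log E)(-D-E_1)
\]
is acyclic when $D$ is supported on $E$ and the component $E_1$ has coefficient $a$ in $D$, with $0<a<p$.
Choose local coordinates in which $E=\{y_1\cdots y_r=0\}$ and $E_1=\{y_1=0\}$, and let $u$ be the monomial defining $D$.
Contraction $\iota$ with $y_1\partial/\partial y_1$ preserves both complexes.
If $g$ is a function and $\theta$ is a wedge product of forms $dy_j/y_j$ $(j\le r)$ and $dy_j$ $(j>r)$, then Cartan's formula gives
\[
(d\iota+\iota d)(gu\theta)=(ag+y_1\,\partial g/\partial y_1)\,u\theta.
\]
So multiplication by the unit $a$ is homotopic to zero on the quotient.
\end{proof}

\begin{prop}\label{local}
Suppose that there is a divisor $G$ with $E\le G\le pE$ such that
\begin{enumerate}[\upshape(a)]
\item $H^j(Y,\omega_Y)=0$ for all $j\ge1$,
\item $H^j(Y,\Omega^i_Y(\log E)(-G))=0$ for all $i\ge0$ and $j\ge1$,
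\item every element of $H^0(Y,\omega_Y(E-G))$ is a K\"ahler form.
\end{enumerate}
Then $R$ is $F$-nilpotent if and only if $F$ is nilpotent on $H^i(E,\sO_E)$ for all $i\ge1$.
\end{prop}
\begin{proof}
The Frobenius map of the ideal sheaf $\sO_Y(-E)$ factors through $\sO_Y(-pE)\subseteq\sO_Y(-G)$.
By (b), it therefore kills $H^i(Y,\sO_Y(-E))$ for all $i\ge1$.
The long exact sequence of $0\to\sO_Y(-E)\to\sO_Y\to\sO_E\to0$ now shows, for each $i\ge1$, that $F$ is nilpotent on $H^i(E,\sO_E)$ if and only if it is nilpotent on $H^i(Y,\sO_Y)$.
Both groups vanish for $i\ge n$.

We next compare $H^i(Y,\sO_Y)$ with local cohomology.
By normality, $H^0_\m(R)=H^1_\m(R)=0$.
For $i\ge1$ we have $H^i(U,\sO_U)=H^{i+1}_\m(R)$, and hence an $F$-equivariant exact sequence
\[
H^i_E(Y,\sO_Y)\to H^i(Y,\sO_Y)\to H^{i+1}_\m(R)\to H^{i+1}_E(Y,\sO_Y).
\]
By (a) and duality, $H^i_E(Y,\sO_Y)=0$ for $i<n$.
Thus $H^i(Y,\sO_Y)\cong H^{i+1}_\m(R)$ for $1\le i\le n-2$, and $H^{n-1}(Y,\sO_Y)$ is identified with the submodule $N\subseteq H^n_\m(R)$ orthogonal to $H^0(Y,\omega_Y)$.
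It remains to see that $F$ is nilpotent on $N$ if and only if it is nilpotent on $0^*$.
This follows from the next claim.

\begin{cl}
$F(0^*)\subseteq N\subseteq0^*$.
\end{cl}

The module $N$ is $F$-stable and has finite length, so a nonzero element of $R$ kills $F^e(N)$ for all $e$.
This gives the second inclusion.

For the first, let $\eta\in H^0(Y,\omega_Y)$.
As $\omega_Y$ is the top term of $\Omega^\bullet_Y(\log E)(-E)$, the form $\eta$ has a class in
\[
\mathbb{H}^n\bigl(Y,\Omega^\bullet_Y(\log E)(-E)\bigr)\cong
\mathbb{H}^n\bigl(Y,\Omega^\bullet_Y(\log E)(-G)\bigr),
\]
where the isomorphism comes from Lemma \ref{twist}.
By (b), the group on the right is computed by the complex of global sections.
So $\eta$ has the same class as some $\eta'\in H^0(Y,\omega_Y(E-G))$.
Restricting to the generic point of $Y$, we find that $\eta-\eta'=d\theta$ for a rational $(n-1)$-form $\theta$.
Now $\eta'\in\tau$ by (c) and Lemma \ref{kahler}, and therefore $C(\eta)=C(\eta')\in\tau$.
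For $z\in0^*$, formula \eqref{adjoint} yields $\langle F(z),\eta\rangle=\langle z,C(\eta)\rangle^p=0$.
Since $\eta$ was arbitrary, $F(z)\in N$.
\end{proof}

\begin{rem}\label{small p}
Condition (a) alone does not suffice for the ``if'' part.
Let $p=5$ and let $R$ be the rational double point defined by $f=z^2+x^3+y^5+xy^4$, which has type $E_8^1$ in \cite{Ar}.
Its minimal resolution satisfies (a) and $H^1(E,\sO_E)=0$.
However, $f^4\equiv2(xyz)^4$ modulo $(x^5,y^5,z^5)$, so the socle class $s=[1/xyz]$ of $H^2_\m(R)$ satisfies $F(s)=2s$.
Hence $s\in0^*$ and $R$ is not $F$-nilpotent, over $\F_5$ or over $\overline{\F}_5$.
Thus \cite[Remark 3.5 (2)]{ST} requires $p$ to be large, and the corresponding implication of \cite[Theorem 3.4]{ST} needs more than the reversal of the proof of the other implication.
The inclusion $F(0^*)\subseteq N$ is the additional input.
\end{rem}

\section{Main result}
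In this section, we first prove the arithmetic statement needed for $n\le3$, and then deduce the Main Theorem.

\begin{lem}\label{picard}
Let $V$ be a projective scheme over $\F_p$ such that $H^0(V,\sO_V)=\F_p$ and $F$ is nilpotent on $H^1(V,\sO_V)$.
Let $\ell\ne p$ and $b=\dim H^1(\overline V,\Q_\ell)$.
If $p>b^2$, then Frobenius has trace zero on $H^1(\overline V,\Q_\ell)$.
\end{lem}
\begin{proof}
We have $\Hom(\boldsymbol{\mu}_p,\Pic_{\overline V})\cong H^1(\overline V,\Z/p\Z)$ by \cite[Proposition 6.2.1]{Ra}.
By Artin--Schreier theory, the latter is the group of fixed points of $F$ on $H^1(\overline V,\sO_{\overline V})$, which is zero.
So $P=(\Pic^0_V)_{\rm red}$ contains no copy of $\boldsymbol{\mu}_p$ over $\overline{\F}_p$.

By Chevalley's theorem, $P$ is an extension of an abelian variety $B$ by a smooth connected affine group $P_{\rm aff}$.
Over $\overline{\F}_p$, the preimage of $B[p]$ in $P$ is commutative and affine, so it is the product of a unipotent group and a diagonalizable group (for both facts, see \cite[Chapters 8 and 16]{Mi}).
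The diagonalizable factor contains no $\boldsymbol{\mu}_p$, so it is finite of order prime to $p$.
It follows that $P_{\rm aff}$ and $B[p]$ are unipotent.

Since $P_{\rm aff}$ is unipotent, Kummer theory gives $H^1(\overline V,\Q_\ell)\cong V_\ell(P)(-1)\cong V_\ell(B)(-1)$, where $V_\ell$ is the rational Tate module.
The trace in question is therefore the trace $t\in\Z$ of the Frobenius endomorphism $\varphi$ of $B$, and $|t|\le b\sqrt p<p$.
Since $B[p]$ is unipotent, $B$ has $p$-rank zero.
So some power of $\varphi$ kills $B[p]$, and is thus divisible by $p$ in $\mathrm{End}(B)$.
The eigenvalues of $\varphi$ then lie in the radical of $(p)$ in the ring of algebraic integers.
Hence $p$ divides $t$, and $t=0$.
\end{proof}

\begin{prop}\label{surface}
Let $V$ be a connected complex projective simple normal crossing variety of dimension at most two, with a model $V_A$.
Suppose that $F$ is nilpotent on $H^1(V_\mu,\sO_{V_\mu})$ and $H^2(V_\mu,\sO_{V_\mu})$ for all closed points $\mu$ of a dense open subset of $\Spec A$.
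Then $H^1(V,\sO_V)=H^2(V,\sO_V)=0$.
\end{prop}
\begin{proof}
Let $V_1,\dots,V_r$ be the components of $V$, and put $V_I=\bigcap_{i\in I}V_i$ for $\emptyset\neq I\subseteq\{1,\dots,r\}$.
Nilpotence is unaffected by extending the finite ground field, so we are free to enlarge $A$.
We may thus assume that the hypothesis holds at every closed point, that the fibers of $V_A$ have simple normal crossings, that the $V_I$ extend to smooth projective $A$-schemes, and that the cohomology of $\sO_{V_A}$ is free and commutes with base change.
Passing to the fiber over a closed point of $\Spec(A\otimes\Q)$ then changes neither the hypothesis nor the numbers $\dim H^i(V,\sO_V)$.
So we may assume that $V$ and the $V_I$ are defined over a number field $K$.
Fix a prime $\ell$.
Below, $\nu$ runs over all but finitely many primes of $K$ of degree one, and $\F_p$ is the residue field of $\nu$.
For such $\nu$, the $\ell$-adic cohomology of $V$ and of each $V_I$ is unramified and agrees with that of the reduction.

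By Lemma \ref{picard}, the character of $H^1(\overline V,\Q_\ell)$ vanishes on the Frobenius elements at these $\nu$.
They are dense in $G_K$, so the character vanishes at the identity, that is, $H^1(\overline V,\Q_\ell)=0$.
Comparison with singular cohomology and \eqref{sncHodge} give $H^1(V,\sO_V)=0$.

It is now enough to prove that $\chi(\sO_V)=1$.
In the Grothendieck group of $\ell$-adic representations of $G_K$, put
\[
M=-[\Q_\ell]+\sum_I(-1)^{|I|-1}\sum_{j=0}^2(-1)^j\,[H^j(\overline{V}_I,\Q_\ell)],
\]
and let $a_\nu$ be the trace on $M$ of Frobenius at $\nu$.
Since only degrees $j\le2$ occur, \eqref{weil} shows that $a_\nu$ is an integer and that $a_\nu/p$ is bounded independently of $\nu$.
The omitted degrees $3$ and $4$ arise only when $V_I$ is a surface, and then $t_3=pt_1$ and $t_4=p^2t_0$ by Poincar\'e duality.
Hence
\[
a_\nu\equiv-1+\sum_I(-1)^{|I|-1}\,\#V_{I,\nu}(\F_p)=-1+\#V_\nu(\F_p)\equiv0\mod p,
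\]
by inclusion--exclusion and \eqref{fulton}.
So the numbers $a_\nu/p$ lie in a finite set of integers.

These numbers are the values of the character of the Tate twist $M(1)$ on a dense subset of $G_K$.
Being continuous, this character takes finitely many values, and so it is constant on an open subgroup.
We replace $K$ by the corresponding finite extension.
A virtual representation is determined by its character, so $M$ is now an integer multiple of $[\Q_\ell(-1)]$.
Applying \eqref{HT}, we obtain
\[
0=h(M)=-1+\sum_I(-1)^{|I|-1}\chi(\sO_{V_I})=-1+\chi(\sO_V).
\]
The last equality comes from the exact sequence $0\to\sO_V\to\bigoplus_{|I|=1}\sO_{V_I}\to\bigoplus_{|I|=2}\sO_{V_I}\to\cdots$.
\end{proof}

We next check that Proposition \ref{local} applies to almost all reductions of a complex singularity.

\begin{thm}\label{reduction}
Let $(X_A,x_A)$ be any model of an $n$-dimensional normal isolated complex singularity $(x\in X)$.
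After shrinking $X$ around $x$ and inverting a nonzero element of $A$, there is a projective log resolution $\pi:Y\to X$, defined over $A$ and an isomorphism away from $x$, such that $E=\pi^{-1}(x)_{\rm red}$ has the following property.
For every closed point $\mu\in\Spec A$, the ring $\sO_{X_\mu,x_\mu}$ is $F$-nilpotent if and only if $F$ is nilpotent on $H^i(E_\mu,\sO_{E_\mu})$ for all $i\ge1$.
\end{thm}
\begin{proof}
We first work over the fraction field of $A$, and take $X$ to be affine, integral and smooth away from $x$.
Blowing up $x$ and applying Hironaka's theorem, we obtain a log resolution $\pi$ that is a composite of blow-ups with centers over $x$.
It is therefore the blow-up of a single ideal $\fa$ cosupported at $x$.
Write $\fa\sO_Y=\sO_Y(-D)$, so that $-D$ is $\pi$-ample and $D$ has support $E$.

For $m\gg0$, the divisor $G=mD$ satisfies conditions (a)--(c) of Proposition \ref{local} in characteristic zero.
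Indeed, (a) is the Grauert--Riemenschneider vanishing theorem and (b) is Serre vanishing.
For (c), the module $\bigoplus_{m\ge1}H^0(Y,\omega_Y(E-mD))$ is finitely generated over the Rees algebra of $\fa$.
So there is an $m_0$ such that
\[
H^0(Y,\omega_Y(E-mD))\subseteq\fa^{m-m_0}H^0(Y,\omega_Y)\quad\text{for all }m\ge m_0.
\]
The cokernel of $\Omega^n_X\to\pi_*\omega_Y$ is supported at $x$, so it is killed by a power of $\fa$, and (c) follows.

Fix such a $G$.
After inverting an element of $A$, the data $\pi$, $E$, $G$ extend over $A$, and each $Y_\mu\to X_\mu$ is a log resolution of a normal isolated singularity at the rational point $x_\mu$.
Conditions (a) and (b) assert the vanishing of finitely many cohomology modules.
Condition (c) asserts the vanishing of the map from $\pi_*\omega_Y(E-G)$ to the cokernel above.
By \S\ref{models}, all three hold on every closed fiber after a further localization of $A$.
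Finally, we invert the primes smaller than the largest coefficient of $G$, so that $E_\mu\le G_\mu\le pE_\mu$ when $\mu$ has residue characteristic $p$.
Proposition \ref{local} now applies to $\sO_{X_\mu,x_\mu}$.
\end{proof}

\begin{thm}[Srinivas--Takagi]\label{main}
Let $(x\in X)$ be an $n$-dimensional normal isolated complex singularity.
Assume that $n\le3$ or that Conjecture $\mathrm{N}_{n-1}$ holds.
Then $(x\in X)$ is of $F$-nilpotent type if and only if $\Gr^0_FH^i_{\{x\}}(X_{\rm an},\C)=0$ for all $i$.
\end{thm}
\begin{proof}
Take any model, and choose $Y$ and $E$ as in Theorem \ref{reduction}.
Then $E$ is a projective simple normal crossing variety of dimension $n-1$.
Since $X$ is normal, $E$ is connected and $H^i_{\{x\}}(X_{\rm an},\C)=0$ for $i\le1$.
By \eqref{dualMHS}, the space $\Gr^0_FH^i_E(Y_{\rm an},\C)$ is dual to $\Gr^n_FH^{2n-i}(E_{\rm an},\C)$, which is zero because $\dim E<n$.
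As $\Gr^0_F$ is exact, \eqref{seqMHS} and \eqref{sncHodge} give
\[
\Gr^0_FH^{i+1}_{\{x\}}(X_{\rm an},\C)\cong H^i(E,\sO_E)\quad\text{for all }i\ge1.
\]
So we must show that $(x\in X)$ is of $F$-nilpotent type if and only if $H^i(E,\sO_E)=0$ for all $i\ge1$.

If these groups vanish, then so do the groups $H^i(E_\mu,\sO_{E_\mu})$, $i\ge1$, for all closed points $\mu$ of a dense open subset of $\Spec A$.
By Theorem \ref{reduction}, $(x\in X)$ is then of $F$-nilpotent type.

Conversely, suppose that $(x\in X)$ is of $F$-nilpotent type.
By Theorem \ref{reduction}, $F$ is nilpotent on $H^i(E_\mu,\sO_{E_\mu})$ for all $i\ge1$ and all closed points $\mu$ of a dense open subset of $\Spec A$.
If Conjecture $\mathrm{N}_{n-1}$ holds, the dense set that it provides for $E$ meets this open subset, which forces $H^i(E,\sO_E)=0$ for all $i\ge1$.
If $n\le3$, the same vanishing follows from Proposition \ref{surface}.
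\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar}
M.~Artin, Coverings of the rational double points in characteristic $p$,
\textit{Complex analysis and algebraic geometry}, pp.~11--22, Iwanami Shoten, Tokyo, 1977.

\bibitem{BB}
M.~Blickle and R.~Bondu, Local cohomology multiplicities in terms of \'etale cohomology,
Ann. Inst. Fourier (Grenoble) \textbf{55} (2005), 2239--2256.

\bibitem{BK}
M.~Brion and S.~Kumar, \textit{Frobenius splitting methods in geometry and representation theory},
Progr. Math., 231, Birkh\"auser, Boston, 2005.

\bibitem{De}
P.~Deligne, La conjecture de Weil. I, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{43} (1974), 273--307.

\bibitem{DW}
B.~Dirks and J.~Witaszek, $F$-nilpotence and Hodge filtrations beyond isolated singularities, arXiv:2609.07804.

\bibitem{EV}
H.~Esnault and E.~Viehweg, \textit{Lectures on vanishing theorems}, DMV Seminar, 20, Birkh\"auser, Basel, 1992.

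\bibitem{Fa}
G.~Faltings, $p$-adic Hodge theory, J. Amer. Math. Soc. \textbf{1} (1988), 255--299.

\bibitem{Fj}
A.~Fujiki, Duality of mixed Hodge structures of algebraic varieties,
Publ. Res. Inst. Math. Sci. \textbf{16} (1980), 635--667.

\bibitem{Fu}
W.~Fulton, A fixed point formula for varieties over finite fields, Math. Scand. \textbf{42} (1978), 189--196.

\bibitem{Ha}
N.~Hara, A characterization of rational singularities in terms of injectivity of Frobenius maps,
Amer. J. Math. \textbf{120} (1998), 981--996.

\bibitem{HH1}
M.~Hochster and C.~Huneke, Tight closure and strong $F$-regularity,
M\'em. Soc. Math. France \textbf{38} (1989), 119--133.

\bibitem{HH2}
M.~Hochster and C.~Huneke, Tight closure in equal characteristic zero, preprint (1999).

\bibitem{Ka}
N.~M.~Katz, $E$-polynomials, zeta-equivalence, and polynomial-count varieties, appendix to
T.~Hausel and F.~Rodriguez-Villegas, Mixed Hodge polynomials of character varieties,
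Invent. Math. \textbf{174} (2008), 555--624.

\bibitem{Li}
J.~Lipman, Desingularization of two-dimensional schemes, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem{LT}
J.~Lipman and B.~Teissier, Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals,
Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem{MS}
V.~B.~Mehta and V.~Srinivas, A characterization of rational singularities, Asian J. Math. \textbf{1} (1997), 249--271.

\bibitem{Mi}
J.~S.~Milne, \textit{Algebraic groups}, Cambridge Stud. Adv. Math., 170, Cambridge Univ. Press, Cambridge, 2017.

\bibitem{MuS}
M.~Musta\c{t}\u{a} and V.~Srinivas, Ordinary varieties and the comparison between multiplier ideals and test ideals,
Nagoya Math. J. \textbf{204} (2011), 125--157.

\bibitem{Og}
A.~Ogus, Hodge cycles and crystalline cohomology, \textit{Hodge cycles, motives, and Shimura varieties},
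pp.~357--414, Lecture Notes in Math., 900, Springer, Berlin, 1982.

\bibitem{PS}
C.~A.~M.~Peters and J.~H.~M.~Steenbrink, \textit{Mixed Hodge structures},
Ergeb. Math. Grenzgeb. (3), 52, Springer, Berlin, 2008.

\bibitem{Ra}
M.~Raynaud, Sp\'ecialisation du foncteur de Picard, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{38} (1970), 27--76.

\bibitem{Sa}
W.~Sawin, Ordinary primes for abelian surfaces, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 566--568.

\bibitem{ScT}
K.~Schwede and K.~Tucker, A survey of test ideals, \textit{Progress in commutative algebra 2},
pp.~39--99, de Gruyter, Berlin, 2012.

\bibitem{Sm}
K.~E.~Smith, $F$-rational rings have rational singularities, Amer. J. Math. \textbf{119} (1997), 159--180.

\bibitem{ST}
V.~Srinivas and S.~Takagi, Nilpotence of Frobenius action and the Hodge filtration on local cohomology,
Adv. Math. \textbf{305} (2017), 456--478; arXiv:1503.08772.

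\bibitem{St}
J.~H.~M.~Steenbrink, Mixed Hodge structures associated with isolated singularities,
\textit{Singularities, Part 2 (Arcata, 1981)}, pp.~513--536, Proc. Sympos. Pure Math., 40, Amer. Math. Soc., Providence, RI, 1983.

\bibitem{Ta}
J.~Tate, $p$-divisible groups, \textit{Proc. Conf. Local Fields (Driebergen, 1966)}, pp.~158--183, Springer, Berlin, 1967.

\end{thebibliography}
\end{document}
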